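\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\ptv}{p_T^{\rm veto}}
\newcommand{\as}{\alpha_s}
\newcommand{\cs}{\mathcal S}
\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\co}{\mathcal O}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\re}{{\rm Re}\,}
\begin{document}

\title{Factorization-Violating Jet Veto Logarithms at N$^3$LL for $W^+W^-$ Production at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the leading factorization-violating logarithm in the jet-veto cross section for $W^+W^-$ production, and for any other color singlet of mass $Q$. It appears at four loops, one order earlier than recent resummations assume, and it is of N$^3$LL order. The factorized N$^3$LL prediction is therefore incomplete even with the three-loop rapidity anomalous dimension included. Time reversal and unitarity reduce the calculation to the Glauber rescattering of two soft gluons that are far apart in rapidity, which we evaluate in closed form. The relative correction is $-(13\pi^2/45)\,\as^4\ln^2(Q/\ptv)$ for $q\bar q$ annihilation and $-(33\pi^2/20)\,\as^4\ln^2(Q/\ptv)$ for gluon fusion. It is independent of the jet radius and survives at large $N_c$. For $\ptv=30$ GeV this term is about $-0.5\%$ for a typical $W$ pair and $-1.3\%$ for the Higgs boson. It completes the N$^3$LL series through four loops. The corresponding terms at higher loop orders are not computed.
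\end{abstract}
\maketitle

\section{Introduction}

The production of $W$ pairs at the LHC probes the self-couplings of the electroweak gauge bosons and is the main background to $h\to W^+W^-$. Measurements suppress top quark events by rejecting jets with transverse momentum above $\ptv\simeq 25$--$30$ GeV. This scale lies well below $Q=m_{WW}$, so fixed order predictions \cite{Gehrmann} must be supplemented by a resummation of $L=\ln(Q/\ptv)$.

Jet veto resummation was developed to NNLL in Refs.~\cite{BMSZ,BN,STWZ} and applied to $W^+W^-$ in Ref.~\cite{WWNNLL}. Dawson, Jaiswal, Li, Ramani and Zeng \cite{Dawson} extended it to partial N$^3$LL+NNLO. Their approximations to the ingredients have since been removed. The four-loop cusp anomalous dimension \cite{cusp} and the two-loop soft and beam functions \cite{twoloop} are known, and updated $W^+W^-$ predictions were given in Ref.~\cite{MCFM}. Abreu, Gaunt, Monni, Rottoli and Szafron recently obtained the three-loop rapidity anomalous dimension \cite{Abreu1}, and with it an N$^3$LL prediction for Higgs production \cite{Abreu2}.

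All of these results rest on a factorization formula that omits Glauber exchange between spectator partons. Such exchanges can first contribute at relative order $\as^4$ \cite{Gaunt,Zeng,RS}, and Ref.~\cite{Dawson} explicitly set them aside. It was later found that scale invariance makes pure Glauber ladders cancel in the spectrum of any single-scale observable \cite{SYZ}. The related coherence-violating logarithms \cite{FKS} begin at $\as^5$ in color-singlet production \cite{DFMN}. Jet vetoes are expected to be affected eventually \cite{BHNS}, but Refs.~\cite{Abreu1,Abreu2} place the onset at five loops, and Ref.~\cite{Abreu1} places it beyond leading color. To our knowledge the effect on the jet-veto cross section has not been calculated in QCD.

We find that it begins at four loops and at leading color. If $\sigma_{\rm fact}$ is the factorized cross section, then at leading power and for fixed Born kinematics
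\begin{equation}
\ln\frac{d\sigma}{d\sigma_{\rm fact}}=\delta_i+\co(\as^4L,\as^5),\qquad
\delta_i=-\frac{4\pi^2}{45}\,\cc_i\,\as^4L^2 ,
\label{main}
\end{equation}
where $i=F$ for a $q\bar q$ initial state, $i=A$ for a $gg$ initial state, and
\begin{equation}
\cc_F=\frac{(N_c^2-1)(N_c^2+4)}{32},\qquad \cc_A=\frac{N_c^2(N_c^2+24)}{16}.
\label{color}
\end{equation}
The N$^3$LL terms of $\ln\sigma$ are those of order $\as^nL^{n-2}$, so $\delta_i$ is one of them. It enters at the same order as the four-loop cusp anomalous dimension.

Section~\ref{sec:FO} derives an exact relation between the soft functions with incoming and outgoing Wilson lines and expands it to four loops. Section~\ref{sec:resum} extracts the double logarithm and adds it to the resummed cross section. Section~\ref{sec:results} discusses its size and its relation to earlier arguments, and Section~\ref{sec:concl} lists what remains open.

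\section{Fixed order}
\label{sec:FO}

We work in massless perturbative QCD in $4-2\epsilon$ dimensions. Let $Y_-$ be the product of two Wilson lines in the representation $i$ that run along the beams from past infinity to the origin. This operator generates the soft radiation in a hadron collision. Let $Y_+$ be its image under $x\to-x$, which has outgoing lines. We define the light-like lines as limits of slightly space-like ones \cite{Collins}. Any two points of the contour are then space-like separated, so time ordering has no effect.

The soft amplitudes and the soft functions are
\begin{equation}
\Psi_\mp(X)=\langle X,{\rm out}|Y_\mp|0\rangle ,\qquad
\cs_\mp=\langle\Psi_\mp|E\,M|\Psi_\mp\rangle .
\end{equation}
The inner product sums over the partonic states $X$ and includes the normalized color trace. The veto $M$ equals one if every jet has $p_T<\ptv$, and zero otherwise. Jets are defined at all rapidities by a generalized $k_T$ algorithm of fixed radius $R$. Rapidity divergences are regulated by \cite{LNZ}
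\begin{equation}
E=\exp\left[-e^{-\gamma_E}(P^++P^-)/\nu\right],
\end{equation}
where $P$ is the total momentum of $X$ and $P^\pm=P^0\pm P^3$.

The antiunitary transformation $PT$ maps $Y_-$ to $Y_+$. It exchanges in and out states, preserves their momenta and reverses their helicities. Let $K$ be the antiunitary operator that it induces on functions of $X$. Then $\langle X,{\rm in}|Y_-|0\rangle=(K\Psi_+)(X)$. Inserting a complete set of in states into $\Psi_-$ gives
\begin{equation}
\Psi_-=\hat S\,\Psi,\qquad \Psi\equiv K\Psi_+ ,
\label{watson}
\end{equation}
where $\hat S$ is the $S$ matrix of the emitted partons. This is a form of Watson's theorem \cite{Watson}. Time reversal has been applied to soft functions before \cite{STW,MZ}, and the incoming and outgoing hemisphere soft functions are known to agree at two loops \cite{KLL}. We use Eq.~\eqref{watson} to calculate the difference.

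Both $E$ and $M$ commute with $K$, and every function of $P$ commutes with $\hat S$. If $M$ is replaced by $M_\perp=\theta(\ptv-|P_T|)$, the two soft functions are therefore equal to all orders, in agreement with Ref.~\cite{MZ}. As in Ref.~\cite{BMSZ}, we use this observable as a reference and define $\Delta M=M-M_\perp$. We obtain the exact relation
\begin{equation}
\Delta\cs\equiv\cs_--\cs_+=\langle\Psi|E\,(\hat S^\dagger\Delta M\hat S-\Delta M)|\Psi\rangle .
\label{exact}
\end{equation}

To expand it, write $\hat S=e^{iN}$. Unitarity makes $N$ Hermitian, and $K\hat SK^{-1}=\hat S^\dagger$ implies that $N$ commutes with $K$. Then
\begin{equation}
\hat S^\dagger\Delta M\hat S-\Delta M=i[\Delta M,N]-\tfrac12[N,[N,\Delta M]]+\dots
\end{equation}
We also write $\Psi=\Psi_R+i\Psi_I$, with $\Psi_R$ and $\Psi_I$ invariant under $K$. In tree graphs no eikonal denominator vanishes, so $\Psi_-$ and $\Psi_+$ have the same tree approximation $\Psi_0$. By Eq.~\eqref{watson}, $K\Psi_0=\Psi_0$, and hence $\Psi_I$ starts at one loop.

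The operator $E[\Delta M,N]$ is anti-Hermitian and commutes with $K$. Its expectation value in a $K$-invariant state is both imaginary and real, and so it vanishes. The single commutator thus contributes only between $\Psi_R$ and $\Psi_I$. Furthermore, $N$ is $\co(g_s^2)$ and annihilates states with fewer than two partons, while the $n$-parton amplitude is $\co(g_s^n)$. It follows that
\begin{equation}
\Delta\cs=-\tfrac12\langle\Psi_0|E\,[N,[N,\Delta M]]|\Psi_0\rangle
-2\langle\Psi_0|E\,[\Delta M,N]|\Psi_I\rangle+\co(\as^5).
\label{four}
\end{equation}
Here all states contain exactly two partons, $N$ is the tree-level $2\to2$ amplitude, and $\Psi_I$ is needed at one loop. Both terms are $\co(\as^4)$, so the two soft functions agree through three loops.

Equation~\eqref{four} has no poles in $\epsilon$. Both soft functions are infrared safe. Their ultraviolet counterterms do not depend on the measurement \cite{Abreu1}, and they are equal because the soft functions for $M_\perp$ are equal.

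By boost invariance and dimensional analysis, Eq.~\eqref{four} takes the form
\begin{equation}
\Delta\cs=\int\frac{dP^+}{P^+}\frac{dP^-}{P^-}\,E\;F(\xi),\qquad \xi=\frac{P^+P^-}{(\ptv)^2}.
\label{Fdef}
\end{equation}
The Cauchy--Schwarz inequality gives $\sum_j|k_{jT}|\le\sqrt{P^+P^-}$. For $\xi<1$ every state therefore passes both cuts, and $F=0$. We show next that $F$ tends to a nonzero constant at large $\xi$.

\section{Jet veto resummation}
\label{sec:resum}

The standard resummation starts from a product of hard, beam and soft functions \cite{BN,STWZ},
\begin{equation}
d\sigma_{\rm fact}=\mathcal H(Q,\mu)\,\mathcal B(\mu,\nu)\,\bar{\mathcal B}(\mu,\nu)\,\cs(\mu,\nu).
\label{fact}
\end{equation}
The rapidity renormalization group \cite{RRG} then requires $\ln\cs$ to be linear in $\ln\nu$.

For $\cs_+$ this linearity follows from time-like collinear factorization \cite{timelike}. When all colored particles are outgoing, the amplitude for two groups of partons at large rapidity separation is, to all orders, the product of the amplitudes for each group. Correlations then have finite range in rapidity, and $\ln\cs_+$ grows linearly with the available interval. Since $\cs_-=\cs_+$ through three loops, the N$^3$LL formula of Refs.~\cite{Abreu1,Abreu2} is Eq.~\eqref{fact} with $\cs=\cs_+$. It does not contain any double logarithm present in $\Delta\cs$.

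\subsection{Two-gluon amplitude}

For $\xi\gg1$, parton 1 carries $P^+$ and parton 2 carries $P^-$. They are far apart in rapidity and form separate jets. A $q\bar q$ pair is power suppressed in this configuration, so both partons are gluons. We write their transverse momenta as complex numbers $k_1,k_2$, and the conjugate positions as $x_1,x_2$. Three known results are needed in Eq.~\eqref{four}.

The tree amplitude is a product of eikonal currents,
\begin{equation}
\Psi_0\propto T^{a_2}T^{a_1}\,u_{h_1}(k_1)\,u_{h_2}(k_2),\qquad u_h(k)=\frac{e^{ih\arg k}}{|k|},\quad h=\pm1 .
\label{tree}
\end{equation}
The gluons move in opposite directions, so they have the same helicity when $h_2=-h_1$. The emission probability is
\begin{equation}
\left(\frac{\as C_i}{\pi}\right)^2\frac{dP^+}{P^+}\frac{dP^-}{P^-}\;\frac14\sum_{h_1,h_2}\frac{d^2k_1}{\pi|k_1|^2}\frac{d^2k_2}{\pi|k_2|^2}.
\label{prob}
\end{equation}

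At one loop, time-like factorization multiplies $\Psi_+$ by the single-gluon correction \cite{soft1}
\begin{equation}
1-\frac{\as C_A}{4\pi}\frac{c(\epsilon)}{\epsilon^2}\left(\frac{\mu^2e^{i\pi}}{|k_j|^2}\right)^\epsilon
\end{equation}
for each gluon, where $c(\epsilon)$ is real and $c(0)=1$. The operator $K$ conjugates the phase, which gives
\begin{equation}
\Psi_I=\kappa\left(\frac2\epsilon-\ln|k_1k_2|^2+{\rm const}\right)\Psi_0,\qquad \kappa=\frac{\as C_A}{4}.
\label{phase}
\end{equation}

Small-angle scattering conserves the helicities and has amplitude $-2sg_s^2\,t/q_T^2$, where $t={\bf T}_1\cdot{\bf T}_2$ is the product of the gluon color charges. In position space,
\begin{equation}
N=-g_s^2\,t\int\frac{d^{2-2\epsilon}q}{(2\pi)^{2-2\epsilon}}\frac{e^{iq\cdot(x_1-x_2)}}{q^2}
=\lambda\left(\frac1\epsilon+\ln|x_1-x_2|^2+{\rm const}\right),\qquad\lambda=\as t .
\label{N}
\end{equation}
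We work in an eigenspace of $t$ and average over color at the end.

Corrections to Eqs.~\eqref{tree}--\eqref{N} are powers of $k_T/\sqrt{P^+P^-}$, and they remain power suppressed after integration. Indeed, the rescattering integral converges at large momentum transfer like $\int d^2q/q^4$, and at large $k_T$ the support of $\Delta M$ is a back-to-back region of relative size $(\ptv/k_T)^2$.

The poles and constants in Eqs.~\eqref{phase} and \eqref{N} drop out of Eq.~\eqref{four} identically, so we can set $\epsilon=0$. Define $\ca$ by
\begin{equation}
|x_1-x_2|^{2i\lambda}\,|k_1k_2|^{-2i\kappa}\,u_{h_1}u_{h_2}=\ca(k_1,k_2)\,u_{h_1}u_{h_2},
\label{Adef}
\end{equation}
where the first factor acts in position space. Equation~\eqref{four} is the integral of $E\,\Delta M\,(|\ca|^2-1)$ with the measure \eqref{prob}, taken to second order in $\lambda$ and $\kappa$.

We evaluate $\ca$ in the Fourier--Mellin basis familiar from multi-Regge amplitudes \cite{BLS,LPS}. Under $\int d^2x\,e^{-ik\cdot x}/(2\pi)$,
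\begin{equation}
\frac{e^{im\arg x}}{|x|^{1-2i\omega}}\to(-i)^{|m|}U_m(\omega)\frac{e^{im\arg k}}{|k|^{1+2i\omega}},\qquad
U_m(\omega)=4^{i\omega}\frac{\Gamma(\frac{|m|+1}2+i\omega)}{\Gamma(\frac{|m|+1}2-i\omega)} .
\label{FT}
\end{equation}
Up to a constant phase, the left side of Eq.~\eqref{Adef} in position space is therefore
\begin{equation}
|x_1x_2|^{i\Lambda}\,e^{i\lambda w(x_1/x_2)}\,u_{h_1}(x_1)u_{h_2}(x_2),\qquad
\Lambda=\lambda+2\kappa,\qquad w(z)=\ln\frac{|1-z|^2}{|z|}.
\end{equation}
With $\rho=\ln|z|^2$ and $e_{n\omega}(z)=e^{i\omega\rho+in\arg z}$, we have
\begin{equation}
w=\frac{|\rho|}2+v,\qquad
v=\ln\frac{|1-z|^2}{\max(1,|z|^2)}=-\sum_{n\ne0}\int\frac{d\omega}{2\pi}\frac{e_{n\omega}}{\omega^2+n^2/4}.
\label{v}
\end{equation}

By Eq.~\eqref{FT}, the mode $e_{n\omega}(x_1/x_2)$ goes over into $e_{n\omega}(z)$, with $z=-\bar k_2/\bar k_1$, multiplied by
\begin{equation}
(-1)^n(-i)^{|h_1+n|+|h_2-n|}\,U_{h_1+n}(\tfrac\Lambda2+\omega)\,U_{h_2-n}(\tfrac\Lambda2-\omega)\,|k_1k_2|^{-i\Lambda}.
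\end{equation}
Reflection symmetry lets us take $h_1=1$. We divide by the value at $n=\omega=0$, which is a pure phase, and expand in $\Lambda$. The multiplier becomes $1+i\Lambda X_s$ for the same helicities and $\Omega\,(1+i\Lambda X_o)$ for opposite helicities, where
\begin{gather}
\Omega=\frac{i\omega+n/2}{i\omega-n/2},\qquad X_s=\chi_{n+1},\qquad X_o=\frac{\chi_{n+1}+\chi_{n-1}}2,\nonumber\\
\chi_m=\psi\left(\tfrac{|m|+1}2+i\omega\right)+\psi\left(\tfrac{|m|+1}2-i\omega\right)-2\psi(1).
\end{gather}
The term $|\rho|/2$ in $w$ has $n=0$ and the singular transform $-1/\omega^2$. This causes no ambiguity, because for $n=0$ we have $\Omega=1$ and $X_s=X_o=2\zeta_3\omega^2+\dots$. Regarding the multipliers as operators, we find through second order and up to overall phases
\begin{align}
\ca_s&=1+i\lambda w-\tfrac12\lambda^2w^2-\lambda\Lambda\,X_sw,\nonumber\\
\ca_o&=1+i\lambda\,\Omega w-\tfrac12\lambda^2\,\Omega(w^2)-\lambda\Lambda\,\Omega X_ow .
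\label{A}
\end{align}

We also need $\Omega w$ and $\Omega(w^2)$ explicitly. Since $e_{n\omega}=z^{i\omega+n/2}\bar z^{i\omega-n/2}$, the function $\Omega f$ solves $\bar z\partial_{\bar z}(\Omega f)=z\partial_zf$. A single-valued solution with no poles and logarithmic growth is unique up to a constant. The constant is fixed because $\Omega$ preserves the angular average. With $\Pi=(1+z)/(1-z)$ we have $z\partial_zw=-\Pi/2$, and
\begin{equation}
\Omega w=-\frac\rho2\,\Pi,\qquad
\Omega(w^2)=\Pi\left[\Li(\bar z)-\Li(z)-\rho\ln(1-z)+\frac{\rho^2}4\right].
\label{Omega}
\end{equation}
The bracket is single valued and vanishes at $z=1$. The angular averages of the two functions are $|\rho|/2$ and $\rho^2/4+2\Li(e^{-|\rho|})$, as required.

Three comparisons with known amplitudes test these results. First, Eqs.~\eqref{watson}, \eqref{phase} and \eqref{N} predict the imaginary one-loop pole $i\as(t+C_A/2)/\epsilon$ for incoming hard partons $a,b$. The general infrared formula \cite{Catani}, divided by the form factor, gives $i\as({\bf T}_a\cdot{\bf T}_b+t+C_i)/(2\epsilon)$. These agree because color conservation implies ${\bf T}_a\cdot{\bf T}_b=t+C_A-C_i$. This confirms the relative sign of $\lambda$ and $\kappa$.

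Second, for fundamental lines at large $N_c$ we have $t=-N_c/2$ and $\Lambda=0$. Then $\ca_s$ is the pure phase
\begin{equation}
\exp\left[\,i\,\frac{\as N_c}4\ln\frac{|k_1k_2|^2}{|k_1+k_2|^4}\right].
\end{equation}
This is the soft limit of the phase of the planar $\mathcal N=4$ six-gluon MHV amplitude in the Mandelstam region \cite{BLS,LP}. The two-loop remainder function is purely imaginary there \cite{LP}, which confirms $|\ca_s|=1$ at two loops. Third, $\Omega$ is the factor that converts that amplitude into the NMHV one \cite{LPS}.

\subsection{Veto integral}

At fixed $z$, the integral over the overall scale is
\begin{equation}
\int d\ln|k_1|^2\,\Delta M=\ln\frac{|k_1+k_2|^2}{\max(|k_1|^2,|k_2|^2)}=v(z).
\end{equation}
Denoting the color average by $\langle\cdots\rangle$, we obtain
\begin{equation}
F(\infty)=\left(\frac{\as C_i}{\pi}\right)^2\left\langle\frac{G_s+G_o}2\right\rangle,\qquad
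G_{s,o}=\int\frac{d^2z}{\pi|z|^2}\,v\,\left(|\ca_{s,o}|^2-1\right).
\label{Gdef}
\end{equation}
The integrals converge, since $v$ falls like a power at $z=0$ and $z=\infty$, and the singularity at $z=1$ is logarithmic. The first-order term of $|\ca_o|^2$ is odd under $z\to\bar z$ and integrates to zero. At second order,
\begin{equation}
G_s=-2\lambda\Lambda I_1,\qquad G_o=-2\lambda\Lambda I_2+\lambda^2I_3 .
\end{equation}
Using Parseval's theorem and combining $n$ with $-n$ in the first two integrals,
\begin{align}
I_1&=\sum_{n\ge1}\int\frac{d\omega}{2\pi}\frac{\chi_{n+1}+\chi_{n-1}}{(\omega^2+n^2/4)^2},\nonumber\\
I_2&=\sum_{n\ge1}\int\frac{d\omega}{2\pi}\frac{(\omega^2-n^2/4)(\chi_{n+1}+\chi_{n-1})}{(\omega^2+n^2/4)^3},\nonumber\\
I_3&=\int\frac{d^2z}{\pi|z|^2}\,v\,\left[\,|\Omega w|^2-\re\Omega(w^2)\right].
\end{align}

For $I_1$ and $I_2$, set $a=n/2$ and $f(y)=\psi(\frac n2+1+y)+\psi(\frac n2+y)-2\psi(1)$, so that $\chi_{n+1}+\chi_{n-1}=f(i\omega)+f(-i\omega)$. Closing the contour on the pole at $i\omega=a$ gives
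\begin{equation}
\int\frac{d\omega}{2\pi}\frac{f(i\omega)}{(\omega^2+a^2)^2}=\frac{f_n-af_n'}{4a^3},\qquad
\int\frac{d\omega}{2\pi}\frac{(\omega^2-a^2)f(i\omega)}{(\omega^2+a^2)^3}=-\frac{f_n-af_n'+a^2f_n''}{8a^3}.
\end{equation}
In terms of the harmonic numbers $H_n$, the values of $f$ and its derivatives at $y=a$ are
\begin{equation}
f_n=H_n+H_{n-1},\qquad f_n'=\frac1{n^2}+2\sum_{j>n}\frac1{j^2},\qquad f_n''=-\frac2{n^3}-4\sum_{j>n}\frac1{j^3}.
\end{equation}
Euler's sums $\sum H_n/n^3=\frac54\zeta_4$ and $\sum H_{n-1}/n^3=\frac14\zeta_4$ give
\begin{equation}
s_0=\sum_n\frac{f_n}{n^3}=\frac32\zeta_4,\qquad
s_1=\sum_n\frac{f_n'}{n^2}=\zeta_2^2=\frac52\zeta_4,\qquad
s_2=\sum_n\frac{f_n''}{n}=-2s_0 ,
\end{equation}
where the last equality follows by exchanging the order of summation. Hence
\begin{equation}
I_1=4s_0-2s_1=\zeta_4,\qquad I_2=-2s_0+s_1-\tfrac12s_2=\zeta_4 .
\end{equation}

The integrand of $I_3$ is symmetric under $z\to1/z$, so we integrate over $|z|^2=e^{-r}<1$ and double the result. In this region $\Pi=1+2\sum_{j\ge1}z^j$ and $v=-\sum_{n\ge1}(z^n+\bar z^n)/n$. Equation~\eqref{Omega} gives $I_3=2(J_1-J_2-J_3)$, where, with $[\cdots]_\phi$ the angular average,
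\begin{align}
J_1&=\int_0^\infty dr\,\frac{r^2}4\left[v\,(|\Pi|^2-\re\Pi)\right]_\phi
=-\sum_n\frac{1}{2n^3}\left(\frac2n+8H_{n-1}\right)=-2\zeta_4,\nonumber\\
J_2&=\int_0^\infty dr\left[v\,\Pi\,\Li(\bar z)\right]_\phi
=-\sum_{j,n}\frac2{j^2n(j+n)}-s_0=-4\zeta_4,\nonumber\\
J_3&=\int_0^\infty dr\left[v\,\Pi\,\big(r\ln(1-z)-\Li(z)\big)\right]_\phi
=s_0+\sum_n\frac1{n^2}\Big(\frac1{n^2}+2\sum_{j<n}\frac1{j^2}\Big)=4\zeta_4 .
\end{align}
Thus $I_3=-4\zeta_4$, and
\begin{equation}
G_s=-2\zeta_4\lambda\Lambda,\qquad G_o=-2\zeta_4\lambda\Lambda-4\zeta_4\lambda^2,\qquad
\frac{G_s+G_o}2=-4\zeta_4\,\lambda(\lambda+\kappa).
\label{G}
\end{equation}

As a check, Eq.~\eqref{G} can be recovered without the reference observable. The tree-level distribution of $\ln\max|k_j|^2=\ln|k_1k_2|+|\rho|/2$ is flat, so the probability lost across the veto equals the mean shift of this variable. The operator $\ln|k|^2+\ln|x|^2$ has eigenvalues $\chi_m$, up to a constant. The $n\neq0$ modes therefore shift $\ln|k_1k_2|$ by $\lambda^2I_1=\zeta_4\lambda^2$, and the $n=0$ mode shifts it by
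\begin{equation}
\lambda^2\int\frac{d\omega}{2\pi}\frac{\chi_1-2\zeta_3\omega^2}{\omega^4}=-\zeta_4\lambda^2 .
\end{equation}
The subtracted piece is a uniform drift of the softer gluon, which does not move the maximum. These two shifts cancel, leaving that of $|\rho|/2$. From Eq.~\eqref{A},
\begin{equation}
\left[|\ca_s|^2-1\right]_\phi=2\lambda\Lambda\,\Li(e^{-|\rho|}),\qquad
\left[|\ca_o|^2-1\right]_\phi=4\lambda\kappa\,\Li(e^{-|\rho|})+\frac{\lambda^2\rho^2}{e^{|\rho|}-1}.
\end{equation}
Integrating against $-|\rho|/2$ gives $-2\zeta_4\lambda\Lambda$ and $-\zeta_4(4\lambda\kappa+6\lambda^2)$, in agreement with Eq.~\eqref{G}. This check uses the angular average of $|\ca|^2$, to which Eq.~\eqref{Gdef} is insensitive.

\subsection{Color factors}

Equations~\eqref{Gdef} and \eqref{G}, with $\zeta_4=\pi^4/90$, give
\begin{equation}
F(\infty)=-\frac{2\pi^2}{45}\,\cc_i\,\as^4,\qquad \cc_i=C_i^2\left\langle t^2+\frac{C_A}4\,t\right\rangle ,
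\label{Finf}
\end{equation}
where the average is taken in the color state $T^{a_2}T^{a_1}$. Applying $f^{cab}T^aT^b=\frac i2C_AT^c$ to each gluon gives $C_i^2\langle t\rangle=-C_iC_A^2/4$.

For quarks, the gluon pair is a singlet with probability $1/(N_c^2-1)$ and otherwise an octet. The eigenvalues of $t$ are $-N_c$ and $-N_c/2$, respectively, so
\begin{equation}
C_F^2\langle t^2\rangle=\frac{(N_c^2-1)(N_c^2+2)}{16}.
\end{equation}

For gluons, $T^{a_2}T^{a_1}$ is itself the matrix $t$ up to a sign, viewed as a map from the incoming pair to the emitted pair. The nonzero eigenvalues of $t$ are $-N_c$, $-N_c/2$ and $\pm1$. Their multiplicities are $1$, $2(N_c^2-1)$ and, for the last two together, $N_c^2(N_c^2-3)/2$. Hence
\begin{equation}
C_A^2\langle t^2\rangle=\frac{{\rm Tr}\,t^4}{N_c^2-1}=\frac{N_c^2(N_c^2+12)}8 .
\end{equation}
Adding the linear term $-C_iC_A^3/16$ yields Eq.~\eqref{color}.

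\subsection{Rapidity renormalization group}

Integrating Eq.~\eqref{Fdef} over the rapidity of $P$ gives
\begin{equation}
\Delta\cs=\int_1^\infty\frac{d\xi}\xi\,F(\xi)\,2K_0\!\left(2e^{-\gamma_E}\sqrt\xi\,\frac{\ptv}\nu\right)
=2F(\infty)\ln^2\frac\nu{\ptv}+\co\!\left(\as^4\ln\frac{\nu}{\ptv}\right).
\label{dS}
\end{equation}
Here we used that $2K_0$ approaches $\ln[\nu^2/(\xi(\ptv)^2)]$ for $\xi\ll(\nu/\ptv)^2$ and falls exponentially for larger $\xi$. Thus $\ln\cs_-$ is not linear in $\ln\nu$. The soft function with incoming lines violates the rapidity renormalization group equation at four loops.

To pass to the cross section we use the standard description of the leading-power regions by hard, collinear, soft and Glauber modes \cite{RS}, with parton distributions factorized below $\ptv$. We take this framework as given. Choose $\mu\sim\ptv$ and $\nu\sim Q$. The hard function is common to $\sigma$ and $\sigma_{\rm fact}$. The only other large logarithms are rapidity logarithms, with at most one from each soft loop, where a real emission counts as a loop.

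Graphs without Glauber exchange build up $\sigma_{\rm fact}$. Consider a four-loop graph with Glauber exchange and at least two logarithms. If all its real partons are soft, the soft theorem assigns it to $\cs_-$. If one real parton is collinear, the graph must consist of that emission at tree level, two soft loops at leading-logarithmic accuracy, and a single Glauber loop. The Glauber loop is imaginary and the other factors have no absorptive part. Such a term cancels against its complex conjugate in the unpolarized cross section \cite{Gaunt,RS}, as does the single Glauber exchange at three loops.

The $\as^4L^2$ term of $\ln(\sigma/\sigma_{\rm fact})$ is therefore Eq.~\eqref{dS} at $\nu=Q$, and no higher power of $L$ occurs at this order. Together with Eq.~\eqref{Finf}, this gives Eq.~\eqref{main}.

The correction does not alter the expansion through N$^3$LO, so it can be added to an existing matched calculation. For $q\bar q\to W^+W^-$,
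\begin{equation}
\frac{d\sigma^{\rm matched}}{dm_{WW}}=\frac{d\sigma_{\rm fact}^{{\rm N}^3{\rm LL}}}{dm_{WW}}\left[1-\frac{13\pi^2}{45}\,\as^4(\ptv)\ln^2\frac{m_{WW}}{\ptv}\right]
+\frac{d\sigma^{\rm NNLO}}{dm_{WW}}-\frac{d\sigma_{\rm fact}^{{\rm N}^3{\rm LL}}}{dm_{WW}}\bigg|_{\rm exp.},
\label{matched}
\end{equation}
where the last term is expanded through $\co(\as^2)$.

\section{Results}
\label{sec:results}

For $N_c=3$ the color factors are $\cc_F=13/4$ and $\cc_A=297/16$, so that
\begin{equation}
\delta_F=-\frac{13\pi^2}{45}\,\as^4L^2\simeq-2.85\,\as^4L^2,\qquad
\delta_A=-\frac{33\pi^2}{20}\,\as^4L^2\simeq-16.3\,\as^4L^2 .
\label{numbers}
\end{equation}
Neither coefficient depends on $R$, on the clustering algorithm or on the number of flavors. Both scale as $N_c^4$, so they are leading-color effects. Table~\ref{tab} evaluates them at representative masses.

\begin{table}[tb]
\begin{tabular}{|c|c|c|c|}
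\hline
$Q$ (GeV) & $L$ & $\delta_F$ & $\delta_A$\\
\hline
125 & 1.43 & $-0.22\%$ & $-1.3\%$\\
160 & 1.67 & $-0.31\%$ & $-1.8\%$\\
240 & 2.08 & $-0.47\%$ & $-2.7\%$\\
500 & 2.81 & $-0.87\%$ & $-5.0\%$\\
1000 & 3.51 & $-1.3\%$ & $-7.7\%$\\
\hline
\end{tabular}
\caption{Values of Eq.~\eqref{numbers} for $\ptv=30$ GeV and $\as=0.14$. No integration over parton distributions is involved.}
\label{tab}
\end{table}

A typical $W$ pair has $m_{WW}\simeq240$ GeV. Applied to the 13 TeV prediction of $(71.1\pm2.0)$ pb in Ref.~\cite{Dawson}, the new term is a shift of roughly $-0.3$ pb. It exceeds one percent in the TeV range, where anomalous couplings are sought. For Higgs production it corresponds to about $-0.4$ pb out of the $30.11$ pb found in Ref.~\cite{Abreu2}. For comparison, resummation raises the N$^3$LO result of that paper by $0.9$ pb, and the quoted uncertainty is $3\%$. These estimates are only indicative, because $L$ is moderate and the $\as^4L$ term is unknown.

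Our result does not conflict with the five-loop onset of coherence-violating logarithms \cite{DFMN}. That counting applies to emissions strongly ordered in transverse momentum. It requires two emissions and two Glauber exchanges, followed by a third emission that is vetoed. Here the first two gluons already have $k_T\sim\ptv$, and the momentum that they exchange moves them across the threshold. The weight $v$ in Eq.~\eqref{Gdef} vanishes when their transverse momenta are strongly ordered.

The scale invariance argument of Ref.~\cite{SYZ} is also respected in the eikonal regime. At fixed $P^\pm\gg\ptv$ the correction $F(\infty)$ does not depend on $\ptv$, so the spectrum is unchanged there. That argument does not, however, force the correction to the cumulative cross section to vanish. Rescattering shifts a flat distribution in $\ln k_T$, which leaves its density unchanged while carrying a fixed probability across every threshold. The flow ends at $k_T^2\sim P^+P^-$, where the eikonal approximation fails. The constant $F(\infty)$ is then integrated over the region $P^\pm<Q$, $P^+P^->(\ptv)^2$, whose logarithmic area $2L^2$ does depend on the veto scale. No additional soft emission is needed.

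\section{Conclusions}
\label{sec:concl}

We related the jet-veto soft functions with incoming and outgoing Wilson lines through the $S$ matrix of the emitted partons. They agree through three loops. At four loops, rescattering correlates gluons at arbitrarily large rapidity separation and produces the double logarithm in Eq.~\eqref{main}. Combined with the known factorized ingredients, this determines all terms $\as^nL^k$ with $n\le4$ and $k\ge n-2$ in the logarithm of the jet-veto cross section for $q\bar q\to W^+W^-$, Drell--Yan and Higgs production.

We have not resummed the effect. Further soft gluons are expected to generate terms $\as^nL^{n-2}$ with $n\ge5$, and an all-order N$^3$LL prediction will require them. Equation~\eqref{exact} holds to all orders and provides a starting point. The $\as^4L$ term, which involves collinear spectators, is also needed to fix the size of the correction at LHC veto scales.

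\end{document}
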